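\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Non-commutative graphs generated by errors in the Jaynes--Cummings model:\\ exact anticliques and their energy cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amosov, Mokeev and Pechen constructed a non-commutative graph for the Jaynes--Cummings model with a finite rank anticlique, on which the errors act trivially. We find all anticliques of all graphs invariant under the dynamics and under phase rotations. For arbitrary qubit errors at a known time this gives an anticlique of infinite rank. We then allow $m$ qubit errors and $d$ photon losses at unknown times in $[0,T]$. No code with a bounded number of excitations corrects them. Nevertheless, we construct exact codes of finite energy for every $T$, every dimension $K$ and all parameters of the model. The least mean excitation number that permits asymptotically perfect recovery is shown to be $(1+o(1))[K(2m+d+1)\kappa T/4\pi]^2$ as $T\to\infty$, where $\kappa$ is the coupling constant. When $K$ is a power of two, the exact codes are within a factor $\pi^2/3$ of this value. The exact construction extends to the Jaynes--Cummings--Hubbard and Tavis--Cummings models.
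\end{abstract}

\maketitle

\section{Introduction}

A quantum error correcting code is a subspace on which the products $E^*E'$ of admissible errors compress to scalars~\cite{KL,KLV}. These products span a non-commutative operator graph~\cite{Duan}, and the projection onto a code is called a quantum anticlique. When errors occur during a unitary evolution, the graph is generated by orbits of that evolution.

Amosov, Mokeev and Pechen studied such graphs for two oscillators~\cite{AMP20} and then for a qubit coupled to a field mode by the Jaynes--Cummings Hamiltonian~\cite{AMP21}. The main theorem of~\cite{AMP21} builds a graph from Gazeau--Klauder coherent states and exhibits an anticlique of finite rank. A channel with this graph was given in~\cite{AMP24}. The coherent states are orthogonal to the code, so the errors never disturb the encoded state. It was suggested in~\cite{AMP21} that the Jaynes--Cummings--Hubbard model might be treated as well.

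Errors that do disturb the state have been studied in other settings. Binomial and rotation-symmetric codes protect a free oscillator against loss and dephasing~\cite{Michael,Grimsmo,Ouyang}. Errors of an ancilla at unknown times can be handled by engineering a dispersive coupling~\cite{Reinhold,Xu}. A recent qubit--oscillator code treats errors of both subsystems to first order, with no coupling between them~\cite{Yu}. The Jaynes--Cummings coupling is harder because different transitions have different frequencies, which the environment may resolve. This obstruction is familiar from atomic and molecular codes~\cite{Jain}.

In this work, we first classify the invariant graphs and their anticliques (Theorem~1). This recovers the theorem of~\cite{AMP21} and shows that its graph has no other codes. We then find all codes with bounded excitation number for qubit errors and photon loss at a known time, and an infinite-dimensional code for qubit errors (Theorem~2). The main results concern errors at unknown times. Theorem~3 gives exact anticliques for any time window, and Theorem~4 gives the sharp energy cost of recovery with vanishing error. To our knowledge neither was known before. Theorem~5 extends the exact codes to several qubits and cavities.

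The paper is organized as follows. Section~II defines the error sets and Section~III describes the model. Section~IV treats graphs generated by orbits, and Section~V treats errors at unknown times. Section~VI analyzes the energy of the error correcting subspace. Section~VII deals with several qubits and cavities.

\section{Quantum channels and non-commutative graphs}

The graph of a set of errors (Kraus operators) is $\mathcal V=\operatorname{span}\{E^*E'\}$. An \emph{anticlique} is a projection $P$ of rank $K\ge2$ with $P\mathcal VP=\mathbb CP$. We write $P=VV^*$ for an isometry $V:\mathbb C^K\to\mathcal H$. If the errors are unbounded, the code must lie in their domain, and the condition reads $(EV)^*E'V\in\mathbb CI$. By the Knill--Laflamme theorem it holds iff there is an isometry $W:\mathcal H\to\mathbb C^K\otimes\ell^2$ with $WEV=I\otimes\xi_E$ for all $E$. The recovery applies $W$ and discards the second factor. We repeatedly use the fact that a scalar matrix of size $K\ge2$ and rank at most one is zero.

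Let $U_t=e^{-itH}$ and $F(t)=U_t^*FU_t$. If the time of the error is known, the recovery may depend on it. The relevant graph is then spanned by the orbits $(F^*F')(t)$, as in~\cite{AMP21}. If the times are unknown, one recovery must serve for all \emph{histories}
\begin{equation}\label{hist}
E=F_r(t_r)\cdots F_1(t_1),\qquad 0\le t_1\le\dots\le t_r\le T,\quad r\ge0 .
\end{equation}
For a qubit and a mode with ladder operators $a^\pm$, let $\mathcal E_{m,d}(T)$ be the set of histories consisting of at most $m$ Pauli matrices and at most $d$ factors $a^-$. By linearity it covers $m$ arbitrary qubit errors.

The energy of a code is measured by $\bar N=\tr(V^*\hat NV)/K$, where $\hat N$ is the number of excitations. For a recovery $W$ and an operator $X:\mathbb C^K\to\mathcal H$, put
$$
\delta(X)=\min_\xi\|WX-I\otimes\xi\|_2 ,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This is the norm of an orthogonal projection of $WX$, so it is a Hilbertian seminorm bounded by $\|X\|_2$. We call a code \emph{$\varepsilon$-correcting} if, for some $W$,
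$$
\delta(EV)^2\le\varepsilon K(1+\bar N)^k\quad\text{for all }E\in\mathcal E_{m,d}(T),
$$
where $k$ is the number of losses in $E$. The last factor is the natural scale of $k$ losses. For $k=0$ the number $\delta(EV)^2/K$ is the entanglement infidelity. Anticliques correspond to $\varepsilon=0$. Since $X^*X'=(WX)^*WX'$, for bounded families $X,X'$ we have
\begin{equation}\label{scalar}
\delta(X)\to0,\ \delta(X')\to0\quad\Longrightarrow\quad\operatorname{dist}(X^*X',\mathbb CI)\to0 .
\end{equation}

\section{Jaynes--Cummings model}

The space $\mathcal H$ has the basis $\ket{n,g},\ket{n,e}$, $n\in\mathbb N_0$. Put $\hat N=a^+a^-+\ket e\bra e$ and $\Delta=\omega_f-\omega_s$, and assume $\kappa>0$. Then
$$
H=\omega_fa^+a^-+\frac{\omega_s}2\sigma_z+\frac\kappa2(\sigma^-a^++\sigma^+a^-)=\omega_f\Big(\hat N-\frac12\Big)+\Lambda ,
$$
where $\Lambda=-\frac\Delta2\sigma_z+\frac\kappa2(\sigma^-a^++\sigma^+a^-)$ commutes with $\hat N$ and
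$$
\Lambda^2=\Omega_{\hat N}^2,\qquad\Omega_n=\tfrac12\sqrt{\Delta^2+\kappa^2n}.
$$
We call the joint eigenvectors $\ket v$ of $\hat N$ and $\Lambda$ \emph{levels}, and denote their eigenvalues by $n_v,\lambda_v$. They are the vacuum $\ket{0,g}$, with $\lambda=\Delta/2$, and two branches $\ket{n,s}$, $n\ge1$, $s=\pm$, with $\lambda=s\Omega_n$. On the branches,
\begin{equation}\label{dressed}
\ket v=\alpha_v\ket{n-1,e}+\beta_v\ket{n,g},\qquad
\alpha_v^2=\frac12-\frac\Delta{4\lambda},\quad\beta_v^2=\frac12+\frac\Delta{4\lambda},\quad\alpha_v\beta_v=\frac{\kappa\sqrt n}{4\lambda}.
\end{equation}
We take $\beta_v>0$, so that $(\alpha_v,\beta_v)\to(s,1)/\sqrt2$ as $n\to\infty$. The vacuum has $\alpha=0$ and $\beta=1$. An operator has \emph{degree} $q$ if it changes $\hat N$ by $q$.

\medskip\noindent{\bf Lemma 1.} If $u\ne v$, then $\lambda_u\ne\lambda_v$, and the numbers $n_u-n_v$ and $\lambda_u-\lambda_v$ determine the ordered pair $(u,v)$.

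\noindent{\bf Proof.} The relation $4\lambda^2=\Delta^2+\kappa^2n$ shows that $\lambda$ determines the level. It also gives $4(\lambda_u-\lambda_v)(\lambda_u+\lambda_v)=\kappa^2(n_u-n_v)$, which determines $\lambda_u+\lambda_v$. $\Box$

\section{Graphs generated by orbits of the dynamics}

Matrices are taken in the basis of levels. The \emph{support} of $P$ is the set of levels with $P\ket v\ne0$. Given a graph $\mathcal V$, let $\mathcal D$ be the space of diagonal parts of its elements. Call distinct levels $u,v$ \emph{adjacent} if $A_{uv}\ne0$ for some $A\in\mathcal V$.

\medskip\noindent{\bf Theorem 1.} Let $\mathcal V\subset B(\mathcal H)$ be a weak$^*$ closed graph, invariant under conjugation by all $U_t$ and $e^{i\varphi\hat N}$. Then $\mathcal V$ is the closed span of $\mathcal D$ and of the operators $\ket u\bra v$ with $u,v$ adjacent. A projection $P$ of rank at least two is an anticlique iff its support contains no adjacent levels and $P\mathcal DP=\mathbb CP$. The same holds on each subspace $\mathcal H_{\le N}=\{\hat N\le N\}$.

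\noindent{\bf Proof.} Conjugation by $e^{i\varphi\hat N+it\Lambda}$ preserves $\mathcal V$. It multiplies $A_{uv}$ by $e^{i\varphi(n_u-n_v)+it(\lambda_u-\lambda_v)}$. Average the conjugates of $A\in\mathcal V$ against a character, over $\varphi\in[0,2\pi]$ and $|t|\le L$, and let $L\to\infty$. The averages are bounded and converge entrywise, hence weak$^*$. By Lemma~1 the limits include the diagonal part of $A$ and each $A_{uv}\ket u\bra v$ with $u\ne v$. Conversely, the off-diagonal part of $A$ is the weak$^*$ limit of its finite truncations. This proves the first claim. Finally, $P\ket u\bra vP$ has rank at most one, so it is scalar iff $P\ket u=0$ or $P\ket v=0$. $\Box$

\medskip
The graph of~\cite{AMP21} is of this kind. There $\mathcal H=\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3$, where $\mathcal H_1$ is the upper branch, $\mathcal H_2$ is a tail of the lower branch, and $\mathcal H_3$ is finite-dimensional. Each of $\mathcal H_1,\mathcal H_2$ has a basis of levels $\ket k$ with strictly increasing energies $\epsilon_k$. The graph is generated by $P_{\mathcal H_3}$ and by the operators $\ket\xi\bra\xi$, where $\xi=\sum_kz^ke^{-it\epsilon_k}c_k^{-1/2}\ket k$, $c_k>0$, and $z$ ranges over an interval starting at $0$. Its closure contains the Taylor coefficients in $z$,
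$$
\sum_{k+l=p}e^{-it(\epsilon_k-\epsilon_l)}(c_kc_l)^{-1/2}\ket k\bra l .
$$
The frequencies in this finite sum are distinct, so the closure contains every $\ket k\bra l$. Hence the graph equals $B(\mathcal H_1)\oplus B(\mathcal H_2)\oplus\mathbb CP_{\mathcal H_3}$. Its anticliques are exactly the subprojections of $P_{\mathcal H_3}$ of rank at least two.

Now let the qubit suffer an arbitrary error, and let up to $d$ photons be lost, at a known time. The graph is
$$
\mathcal V_d=\operatorname{span}\{U_t^*\sigma(a^+)^j(a^-)^kU_t:\ t\in\mathbb R,\ \sigma\in M_2(\mathbb C),\ 0\le j,k\le d\}.
$$
For $K\ge2$, let $N_d(K)$ be the least $N$ for which $\mathcal H_{\le N}$ contains a code of dimension $K$. Put
$$
(N_0,D,L)=\begin{cases}(1,\ 2d+1,\ K(d+1)-1),&\Delta=0,\\ (0,\ 2d+2,\ K(d+2)-2),&\Delta\ne0.\end{cases}
$$

\noindent{\bf Theorem 2.} (a) Let $P$ have rank at least two, and finite support if $d\ge1$. It is an anticlique of $\mathcal V_d$ iff the levels in its support satisfy $n_v\ge N_0$ and $|n_u-n_v|\ge d+2$ for $u\ne v$, and $P\Lambda^jP\in\mathbb CP$ for $2d-D<j\le2d$.

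(b) We have
$$
N_0+(d+2)L\le N_d(K)\le N_0+(d+2)(K-1)D .
$$
The bounds coincide if $K=2$ or $d=0$, and their ratio is always less than two.

(c) The graph $\mathcal V_d$ has an anticlique of infinite rank iff $d=0$.

\noindent{\bf Proof.} (a) Apply Theorem~1 to the compression of $\mathcal V_d$ to $\mathcal H_{\le N}$, or to the closure of $\mathcal V_0$. The operators $(a^+)^j(a^-)^k$ connect exactly those photon numbers that differ by at most $d$. By (\ref{dressed}), distinct levels are therefore adjacent iff $|n_u-n_v|\le d+1$.

The generators of degree zero are $\ket g\bra g(a^+)^j(a^-)^j$ and $\ket e\bra e(a^+)^j(a^-)^j$ for $0\le j\le d$, and $\sigma^-(a^+)^j(a^-)^{j-1}$ and its adjoint for $1\le j\le d$. By (\ref{dressed}), their diagonals span the functions
$$
p(n),\qquad\Delta\,p(n)/\lambda,\qquad n\,\tilde p(n)/\lambda,
$$
where $p,\tilde p$ are polynomials with $\deg p\le d$ and $\deg\tilde p<d$. For $\Delta\ne0$ this is the span of $\lambda^{-1},\dots,\lambda^{2d}$. For $\Delta=0$ it is the span of $1,\dots,\lambda^{2d}$ on the branches. In that case the diagonal of $-\sigma_z$ is the projection onto the vacuum, which excludes the vacuum from the support.

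(b) For the upper bound we follow~\cite{KLV}; see also~\cite{Aydin}. Choose one level at each $n=N_0+(d+2)i$, $0\le i\le(K-1)D$. The nonconstant powers of $\lambda$ in (a) map these levels to $\mathbb R^{D-1}$. Tverberg's theorem~\cite{Tverberg} splits any $(K-1)D+1$ points of $\mathbb R^{D-1}$ into $K$ sets whose convex hulls meet. The square roots of the convex coefficients are the amplitudes of $K$ codewords.

For the lower bound, let a code $\mathcal C$ have $M$ levels in its support. It suffices to show that $M\ge L+1$. Every anticlique has more than $D$ levels in its support, since otherwise interpolation would make each $P\ket v\bra vP$ scalar. Write $Pf(\Lambda)P=c(f)P$. On polynomials of degree at most $d$ the form $c(\bar pp')$ is thus positive definite. Hence the vectors $p(\Lambda)\psi$, $\psi\in\mathcal C$, span a space $\mathcal L$ of dimension $K(d+1)$. This settles the case $\Delta=0$.

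For $\Delta\ne0$, choose a nonzero $f\in\operatorname{span}\{\lambda^{-1},\dots,\lambda^d\}$ with $c(\lambda^jf)=0$ for $0\le j\le d$. Then $f(\Lambda)\mathcal C\perp\mathcal L$. The kernel of $f(\Lambda)$ in $\mathcal C$ is supported on at most $d+1$ levels, so its dimension is at most one. Thus $M\ge K(d+1)+K-1$.

(c) The orthogonal vectors
$$
\sqrt{\Omega_{4j+1}}\ket{4j+1,+}+\sqrt{\Omega_{4j+3}}\ket{4j+3,-},\qquad j\in\mathbb N_0,
$$
have zero expectation of $\Lambda^{-1}$. By (a) their closed span is a code for $\mathcal V_0$. For $d\ge1$, the norm $\|a^-\psi\|$ is constant on the unit sphere of a code. This sphere is then relatively compact, so the code is finite-dimensional. $\Box$

\medskip
The space $\mathcal H_3$ of~\cite{AMP21} contains $\ket{0,g}$ and $\ket{1,-}$. By (a), it does not correct an arbitrary qubit error, even at a known time.

\section{Graphs generated by errors at unknown times}

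If $m\ge1$ and $T>0$, no code in $\mathcal H_{\le N}$ corrects $\mathcal E_{m,d}(T)$ exactly. Indeed, for such a code $\sigma^+(t)V$ is a finite sum of exponentials, whose frequencies are distinct by Lemma~1. Its coefficients $\alpha_u\beta_v\ket u\bra vV$, $n_u=n_v+1$, lie in the span of its values on $[0,T]$. Each must be a multiple of an isometry, and is therefore zero. This forces $V=0$.

Exact codes do exist once infinitely many levels are allowed. The reason is that in a finite time the environment learns only band-limited functions of $\sqrt n$.

Let $\mathcal F_\tau$ be the space of entire functions $f$ such that, for some $C$ and $b$,
$$
|f(z^2)|\le C(1+|z|)^be^{\tau|\operatorname{Im}z|},\qquad z\in\mathbb C .
$$
Polynomials lie in $\mathcal F_0$, and $\mathcal F_\tau\mathcal F_{\tau'}\subset\mathcal F_{\tau+\tau'}$. For $M>0$ and real $c$, one square root of $Mz^2+c$ lies within $\sqrt{|c|}$ of $\sqrt Mz$. Therefore
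\begin{equation}\label{scale}
f\in\mathcal F_\tau\quad\Longrightarrow\quad f(M\,\cdot+c)\in\mathcal F_{\tau\sqrt M}.
\end{equation}

\noindent{\bf Lemma 2.} Let $E,E'$ be histories (\ref{hist}) with factors among $\sigma_z,\sigma^\pm,a^\pm$. There is $f\in\mathcal F_{\kappa T}$ with $\bra{n,g}E^*E'\ket{n,g}=f(n)$ for all $n\in\mathbb N_0$.

\noindent{\bf Proof.} Write $E^*E'=(U_TE)^*(U_TE')$. This is a product of error operators and of factors $U_t$. The times $t$ sum to zero, and their absolute values sum to $2T$. Substitute
$$
U_t=e^{-it\omega_f(\hat N-1/2)}\Big(\cos t\Omega_{\hat N}-i\Lambda\frac{\sin t\Omega_{\hat N}}{\Omega_{\hat N}}\Big),
$$
expand, and move all functions of $\hat N$ to the right. Each becomes a scalar evaluated at $n+j$ for a fixed integer $j$. The exponentials multiply to a constant, because the times sum to zero. By (\ref{scale}), each trigonometric factor lies in $\mathcal F_{\kappa|t|/2}$. What remains is the expectation in $\ket{n,g}$ of a polynomial in $a^\pm$ and the qubit operators. By normal ordering, this is a polynomial in $n$. $\Box$

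\medskip
The next lemma uses the finite propagation speed method of Cheeger, Gromov and Taylor~\cite{CGT}.

\medskip\noindent{\bf Lemma 3.} For each $\tau\ge0$ there is a probability distribution $(p_k)$ on $\mathbb N_0$, with all moments finite and mean at most $(\tau/4+3)^2$, such that
$$
\sum_k(-1)^kp_kf(k)=0\qquad\text{for all }f\in\mathcal F_\tau .
$$

\noindent{\bf Proof.} Realize the oscillator in $L^2(\mathbb R)$, so that $2a^+a^-=-\partial_x^2+x^2-1$. Let $x_0=\tau/(2\sqrt2)$. Choose a real $\phi\in C_c^\infty(x_0,x_0+4)$ with $\|\phi\|=1$ and $\|\phi'\|\le1$, which is possible because $\pi^2/16<1$. Put $p_k=|\braket{k|\phi}|^2$. This sequence decreases rapidly. Its mean is at most $(x_0+4)^2/2=(\tau/4+2\sqrt2)^2$.

The function $u(t,\cdot)=\cos(t\sqrt{a^+a^-})\phi$ solves the wave equation $2u_{tt}=u_{xx}-(x^2-1)u$ with initial data $(\phi,0)$. Its support spreads with speed at most $1/\sqrt2$. The supports of $\phi(x)$ and $\phi(-x)$ are more than $2x_0=\tau/\sqrt2$ apart. Since $(-1)^{a^+a^-}$ is the reflection $x\mapsto-x$, the smooth function
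$$
G(t)=\sum_k(-1)^kp_k\cos(t\sqrt k)=\int\phi(-x)u(t,x)\,dx
$$
vanishes in a neighborhood of $[-\tau,\tau]$.

By the Paley--Wiener--Schwartz theorem, the even function $f(z^2)$ equals $\langle\nu,\cos(z\,\cdot)\rangle$ for a distribution $\nu$ supported in $[-\tau,\tau]$. The series for $G$ converges uniformly with all derivatives. So the required sum equals $\langle\nu,G\rangle=0$. $\Box$

\medskip
Let $K=2^J$, $Q\in\mathbb N$, and $M_i=2^iQ$ for $0\le i<J$. Take independent random variables $k_i$, distributed as in Lemma~3 with $\tau=\kappa T\sqrt{M_i}$. Let $\pi_n$ be the distribution of $n=\sum_iM_ik_i$, and define
\begin{equation}\label{code}
\psi_j=\sum_{n\equiv jQ\ (\mathrm{mod}\ KQ)}\sqrt{K\pi_n}\,\ket{n,g},\qquad j=0,\dots,K-1 .
\end{equation}
The spacing $Q$ is that of rotation-symmetric codes~\cite{Michael,Grimsmo}. The new ingredient is the choice of amplitudes.

\medskip\noindent{\bf Theorem 3.} Let $\kappa>0$, $T\ge0$, and let the frequencies be arbitrary. Take as errors all histories (\ref{hist}), of any length, with factors among $\sigma_z,\sigma^\pm,a^\pm$ and with degree in a fixed set of $Q$ consecutive integers. The vectors (\ref{code}) are orthonormal, and the projection onto their span is an anticlique of the graph of these errors. Moreover,
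\begin{equation}\label{energy}
\sqrt{\bar N}\le Q\kappa T\sqrt{\frac{K^2-1}{48}}+3\sqrt{Q(K-1)} .
\end{equation}
In particular, for $Q=2m+d+1$ the code corrects $\mathcal E_{m,d}(T)$ exactly.

\noindent{\bf Proof.} Let $f\in\mathcal F_{\kappa T}$, and let $\zeta\ne1$ be a $K$th root of unity. Then $\zeta^{2^i}=-1$ for some $i<J$. Conditionally on the other variables, $\zeta^{n/Q}f(n)$ is a constant multiple of $(-1)^{k_i}f(M_ik_i+c)$. Its expectation vanishes by (\ref{scale}) and Lemma~3. All sums converge absolutely, so $\sum_n\pi_n\zeta^{n/Q}f(n)=0$. Fourier inversion on $\mathbb Z_K$ gives
\begin{equation}\label{equi}
K\sum_{n\equiv jQ\ (\mathrm{mod}\ KQ)}\pi_nf(n)=\sum_n\pi_nf(n)\qquad\text{for every }j .
\end{equation}
The case $f=1$ shows that the $\psi_j$ are normalized. Their amplitudes decrease rapidly, so all histories are defined on them.

The degree of $E^*E'$ is less than $Q$ in absolute value. Hence $\bra{n,g}E^*E'\ket{n',g}=0$ for distinct multiples $n,n'$ of $Q$. Lemma~2 and (\ref{equi}) now give
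$$
\bra{\psi_j}E^*E'\ket{\psi_{j'}}=\delta_{jj'}\sum_n\pi_nf(n),
$$
which is the anticlique condition.

Next, $\bar N=\sum_nn\pi_n\le\sum_i(\kappa TM_i/4+3\sqrt{M_i})^2$. Minkowski's inequality yields (\ref{energy}), since $\sum M_i^2=Q^2(K^2-1)/3$ and $\sum M_i=Q(K-1)$. Finally, $\mathcal E_{m,d}(T)$ lies in the span of histories of degrees $-m-d,\dots,m$. $\Box$

\medskip
Codes of any other finite dimension are obtained as subcodes. The same code also corrects any number of additional errors $\sigma_z$ and $a^+a^-$, because these have degree zero.

\section{The energy of the error correcting subspace}

We now bound the energy of arbitrary codes from below, assuming neither spacing nor non-degeneracy. At high energy the field resembles a rotor, so we start with a Hamming bound for that system. Its proof is the linear programming method of Shor and Laflamme~\cite{SL}, in the phase space form developed for oscillators by Burchards~\cite{Burchards}. On $\ell^2(\mathbb Z)$, define $S_{q,\varphi}\ket l=e^{i\varphi l}\ket{l+q}$.

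\medskip\noindent{\bf Lemma 4.} Let $K,Q\ge2$. Suppose that a projection $P$ of rank $K$ satisfies $PS_{q,\varphi}P\in\mathbb CP$ for $|q|<Q$ and $|\varphi|\le\Theta$. Then $KQ\Theta\le2\pi$.

\noindent{\bf Proof.} Otherwise, decrease $\Theta$ so that $2\pi/K<Q\Theta\le2\sqrt3$. Write $z=(q,\varphi)$ and $\int dz=\sum_q\int_{-\pi}^\pi d\varphi/2\pi$. Put $A(z)=|\tr PS_z|^2$ and $B(z)=\tr PS_zPS_z^*$. Parseval's identity and the relation $S_z^*S_{z'}S_z=e^{i(q\varphi'-q'\varphi)}S_{z'}$ give
$$
B(z)=\int A(z')e^{i(q\varphi'-q'\varphi)}dz' .
$$
Let $f(z)=(1-|q|/Q)_+(1-|\varphi|/\Theta)_+$. By hypothesis, $A=KB$ on the support of $f$. With $\sinc x=\sin x/x$, the transform of $f$ under the same kernel is
$$
\hat f(z)=\frac\Theta{2\pi}\sinc^2\frac{q\Theta}2\cdot\frac{\sin^2(Q\varphi/2)}{Q\sin^2(\varphi/2)}\ge\frac{Q\Theta}{2\pi}\sinc^2\frac{q\Theta}2\,\sinc^2\frac{Q\varphi}2\ge\frac{Q\Theta}{2\pi}f(z).
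$$
The last step uses $\sinc^2(Q\Theta x/2)\ge1-(Q\Theta x)^2/12\ge1-|x|$ for $|x|\le1$. Consequently,
$$
\int fA=K\int fB=K\int\hat fA\ge\frac{KQ\Theta}{2\pi}\int fA .
$$
Since $A$ is continuous and $A(0)=K^2$, we have $\int fA>0$. This is a contradiction. $\Box$

\medskip\noindent{\bf Theorem 4.} Fix $K\ge2$, $m\ge1$, $d\ge0$ and the parameters of the model. Put $Q=2m+d+1$ and
$$
N_*=\Big(\frac{KQ\kappa T}{4\pi}\Big)^2 .
$$
As $T\to\infty$, the following hold for $K$-dimensional codes and the errors $\mathcal E_{m,d}(T)$.

(a) There are $\varepsilon$-correcting codes with $\varepsilon\to0$ and $\bar N/N_*\to1$.

(b) Every family of $\varepsilon$-correcting codes with $\varepsilon\to0$ has $\liminf\bar N/N_*\ge1$.

\noindent{\bf Proof of (a).} We use a normalizable version of the rotor codes of~\cite{GKP,Raynal}. Fix $\rho>1$, and put $\theta=2\pi/(KQ\sqrt\rho)$ and $n_0=\lceil\rho N_*\rceil$. Identify $\ell^2(\mathbb Z)$ with $L^2$ of the circle. Take a smooth nonzero function supported in an arc shorter than $2\pi/(KQ)-\theta$. For $0\le j<K$, let $\chi_j$ be the normalized sum of its translates by $2\pi(j+Kr)/(KQ)$, $0\le r<Q$.

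Different $\chi_j$ keep disjoint supports under relative rotations by at most $\theta$. Their Fourier coefficients are supported on $Q\mathbb Z$, with moduli independent of $j$. Hence they span a code for the errors
\begin{equation}\label{rotor}
S_{q,s\varphi}\otimes\ket s,\qquad-m-d\le q\le m,\quad0\le\varphi\le\theta,\quad s=\pm ,
\end{equation}
which map $\ell^2(\mathbb Z)$ to $\ell^2(\mathbb Z)\otimes\mathbb C^2$.

Embed $\mathcal H$ in the latter space by $\ket{n,s}\mapsto\ket{n-n_0}\ket s$, assigning the vacuum to the upper branch. Use the recovery for (\ref{rotor}). As codewords take $\chi_j\otimes\ket+$, truncated to $|l|\le\sqrt T$ and orthonormalized. This changes them by $o(1)$, and $\bar N/N_*\to\rho$.

For $|l|\le\sqrt T+Q$, Taylor's formula gives $\Omega_{n_0+l}=\Omega_{n_0}+\theta l/(2T)+o(1/T)$ uniformly. In the same range, (\ref{dressed}) shows that each of $\sigma_z$, $\sigma^\pm$ and $a^-/\sqrt{1+\bar N}$ is within $o(1)$ in norm of a shift times a constant $2\times2$ matrix. Expand a history over the degrees of its factors and over the branches that it visits. Consider a term that ends in the branch $s$ after spending the time $t'\le T$ in the branch $-s$. Up to $o(1)$, it is a bounded multiple of $S_{q,s\theta t'/T}\otimes\ket s$, which is among the errors (\ref{rotor}). The number of terms is bounded, so $\varepsilon\to0$. It remains to let $\rho$ decrease slowly to $1$. $\Box$

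\medskip\noindent{\bf Proof of (b).} Suppose that $1+\bar N\le\rho^2N_*$ along a sequence $T\to\infty$, for some $\rho<1$. We extract from these codes a rotor code that violates Lemma~4. After renaming $T$, we may assume that errors in $[0,T+1]$ are corrected. Constants $C$ do not depend on $T$. The numbers $\mu_v=\|\bra vV\|^2/K$ form a probability distribution on the levels.

\emph{Step 1: each fixed level has vanishing weight.} Fix $u,v$ with $n_u=n_v+1$. By Lemma~1, the differences $\lambda_{u'}-\lambda_{v'}$ with $n_{u'}=n_{v'}+1$ are distinct and nonzero. Their only finite accumulation point is zero. The matrix of $\sigma^+$ has at most two entries in each row and column. So, in norm,
$$
\frac1T\int_0^Te^{-it(\omega_f+\lambda_u-\lambda_v)}\sigma^+(t)\,dt\to\alpha_u\beta_v\ket u\bra v .
$$
Thus $\delta(\ket u\bra vV)\to0$, and (\ref{scalar}) gives $\mu_v\to0$. By Markov's inequality, there is $n_1\to\infty$ such that $\mathcal B=\{v:n_1\le n_v\le\rho N_*\}$ has weight at least $c=(1-\rho)/2$.

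\emph{Step 2: filtering the errors in frequency.} Put $\eta=1/\Omega_{N_*}$. Define operators $E_q$ of degrees $q=-m-d,\dots,m$ by $E_0=\sigma_z$ and
$$
E_{\pm j}=\sigma^\pm((j-1)\eta)\cdots\sigma^\pm(\eta)\sigma^\pm\quad(1\le j\le m),\qquad
E_{-m-k}=E_{-m}\big(a^-/\sqrt{N_*}\big)^k\quad(1\le k\le d).
$$
Then $\delta(E_q(t)V)\le C\sqrt\varepsilon$ for $t\in[0,T]$. The entries of $E_q$ in column $v$ are at most $(1+n_v/N_*)^{d/2}$ in modulus.

Let $\mathcal P$ consist of the functions $h(x)=\int_0^1\hat h(r)e^{irx}dr$ with $\hat h\in C_c^\infty(0,1)$. They decrease rapidly, and $x\mathcal P\subset\mathcal P$. For a function $f$, let $E_q[f]$ have the entries $(E_q)_{uv}f(x_{uv})$, where $x_{uv}=T(\lambda_u-\lambda_v)$. Then
$$
E_q[h(\cdot-y)]=\int_0^1\hat h(r)e^{-iry}e^{-iq\omega_fTr}E_q(Tr)\,dr .
$$
Put $h_y(x)=(x/y)^dh(x-y)$. Expanding $(x/y)^d$ in powers of $(x-y)/y$ and using Plancherel's theorem, we get
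$$
\int_{|y|\ge1}\delta(E_q[h_y]V)^2dy\le C_h\varepsilon .
$$

Let $X_q[h_y]$ be the part of $E_q[h_y]$ that connects opposite branches. All other entries have $|x_{uv}|\le C_0T/\sqrt{1+n_v}$. For them the factor $x^d$ in $h_y$ compensates the growth of $(E_q)_{uv}$. If $|y|\ge2C_0T$, they are bounded by $C(T/|y|)^d|h(x_{uv}-y)|\le C_h/|y|$. Therefore
\begin{equation}\label{filter}
\int_{|y|\ge2C_0T}\delta(X_q[h_y]V)^2dy\to0\qquad\text{for each }h\in\mathcal P .
\end{equation}

\emph{Step 3: choosing a frequency.} Fix $0<r_0<1-\sqrt\rho$. Fix $h^0\in\mathcal P$ with $h^0(0)\ne0$ and $\hat h^0$ supported in $(0,r_0)$. Let $\mathcal P_0\subset\mathcal P$ be the countable family
\begin{equation}\label{windows}
h(x)=h^0(x-a)e^{irx},\qquad a\in\mathbb Q,\quad r\in\mathbb Q\cap[0,1-r_0].
\end{equation}
Let $\Sigma(y)$ be the sum of the integrands in (\ref{filter}) over all $q$ and over an initial part of $\mathcal P_0$. Set $\Sigma(y)=0$ for $|y|<2C_0T$. Let the initial part exhaust $\mathcal P_0$ so slowly that $\int\Sigma\le\gamma$, where $0<\gamma\to0$.

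Put $x_v=-2T\lambda_v$. There is a point $y$ at which
\begin{equation}\label{choice}
\frac{\Sigma(y)}\gamma+\sum_v\frac{\mu_v}{(1+|x_v-y|)^2}<\frac2c\sum_{v\in\mathcal B,\ |x_v-y|\le1}\mu_v ,
\end{equation}
because the left side has integral at most $3$ and the right side has integral at least $4$. Near a large $n$, consecutive points $x_v$ are at distance $(1+o(1))\theta_n$, where $\theta_n=\kappa^2T/(4\Omega_n)$. On $\mathcal B$ we have $\theta_n\ge(1-o(1))2\pi/(KQ\sqrt\rho)$. Hence the right side of (\ref{choice}) has a bounded number of terms. Its largest term belongs to a level $w=(n_0,s)\in\mathcal B$ with
\begin{equation}\label{local}
|x_w-y|\le1,\qquad\Sigma(y)=o(\mu_w),\qquad\mu_v\le C\mu_w(1+|x_v-y|)^2\quad\text{for all }v .
\end{equation}
Since $w\in\mathcal B$, we have $2C_0T\le|y|\le CT^2$ for large $T$. Put $\tilde V=V/\sqrt{\mu_w}$. Then $\delta(X_q[h_y]\tilde V)\to0$ for all $q$ and all $h\in\mathcal P_0$.

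\emph{Step 4: passing to the limit.} Along a subsequence, $s$ is constant, $x_w-y\to y_0$, and $\theta_{n_0}\to\theta$ with $2\pi/(KQ\sqrt\rho)\le\theta\le\infty$.

A unit interval at distance $R$ from $y$ contains at most $C(1+R)$ points $x_v$. Also, $|h_y(x)|\le(1+|x-y|)^d|h(x-y)|$, which decreases rapidly in $|x-y|$. The entries of $X_0$ have $x_{uv}=x_v$. By (\ref{local}), the levels with $|x_v-y|>R$ therefore contribute $O(1/R)$ to $\|X_0[h_y]\tilde V\|_2^2$, uniformly in $T$.

If $\theta=\infty$, only the level $w$ survives. Then $X_0[h_y]\tilde V$ is within $o(1)$ of an operator of rank one, and its norm tends to $\sqrt K|h(y_0)|$. For $h\in\mathcal P_0$ with $h(y_0)\ne0$, this contradicts (\ref{scalar}).

So $\theta<\infty$, and $n_0/N_*\to\nu\in(0,\rho]$. The tail bound now holds for every $q$, for the following reasons. The entries of $X_q$ have $|x_{uv}-x_v|\le CT/\sqrt{n_v}$. This is $O(1)$ if $n_v\ge n_0/2$. Otherwise it is $O(T)$, while $|x_v-y|\ge T^2/C$. Thus $|x_{uv}-y|\ge|x_v-y|/2-C$ in both cases. In addition, $|(E_q)_{uv}|\le C(1+|x_v-y|)^d$.

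Hence only the levels $v=(n_0+l,s)$ with bounded $l$ matter. By (\ref{local}), along a further subsequence the rows $\bra{n_0+l,s}\tilde V$ converge to rows $\Psi_l$, with $\|\Psi_l\|\le C(1+|l|)$ and $\Psi_0\ne0$. For $u=(n_0+l+q,-s)$ we have
$$
x_{uv}-y\to y_0-s\theta(l+q/2),\qquad x_{uv}/y\to1 .
$$
The entry $(E_q)_{uv}$ tends to a number $\gamma_q$ that does not depend on $l$. It is computed from (\ref{dressed}) and $\eta\Omega_{n_0}\to\sqrt\nu$. Each evolution $U_\eta$ between two factors $\sigma^\pm$ flips the qubit with an amplitude whose modulus tends to $\sin\sqrt\nu$. This gives
$$
|\gamma_0|=1,\qquad|\gamma_{\pm j}|=\tfrac12\sin^{j-1}\!\sqrt\nu,\qquad|\gamma_{-m-k}|=\nu^{k/2}|\gamma_{-m}| .
$$
None of these vanishes, since $0<\nu<1$.

Identify $\ket{n_0+l,-s}$ with $\ket l\in\ell^2(\mathbb Z)$. Then $X_q[h_y]\tilde V$ converges in norm to $\gamma_qZ_{q,h}$, where
$$
Z_{q,h}=\sum_lh\big(y_0-s\theta(l+q/2)\big)\ket{l+q}\Psi_l .
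$$
By (\ref{scalar}), all products $Z_{q,h}^*Z_{q',h'}$ are scalar. By continuity this remains true for real $a$ and $r$ in (\ref{windows}). The choice $a=y_0-s\theta q/2$ gives
$$
Z_{q,h}=e^{ira}S_{q,-sr\theta}Z,\qquad Z=\sum_lh^0(-s\theta l)\ket l\Psi_l\ne0 .
$$
So $Z$ is a nonzero multiple of an isometry. The projection onto its range satisfies the hypothesis of Lemma~4 with $\Theta=(1-r_0)\theta>2\pi/(KQ)$. This contradiction proves (b). $\Box$

\medskip
The revival time of the model at $\bar N$ excitations is asymptotically $T_{\rm rev}=4\pi\sqrt{\bar N}/\kappa$~\cite{Eberly}. Theorem~4 says that the longest protected window is asymptotically $T_{\rm rev}/(KQ)$. For one logical qubit and one qubit error, this is one sixth of the revival time.

Part (b) applies in particular to anticliques. By (\ref{energy}), the exact codes (\ref{code}) satisfy
$$
1\le\liminf\frac{\bar N}{N_*}\le\limsup\frac{\bar N}{N_*}\le\frac{\pi^2}3\big(1-K^{-2}\big).
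$$
The bound (\ref{energy}) also applies at short times. Take the coupling $\kappa=2\pi\cdot47$~kHz considered in~\cite{AMP21} and $T=2\pi/\kappa\approx21\,\mu$s. Then a logical qubit with $\bar N<99$ is exactly protected against an arbitrary qubit error at an unknown time.

\section{Several qubits and cavities}

Consider finitely many qubits and modes with the Hamiltonian
$$
H=H_0+\sum_{i,l}\big(g_{il}\sigma_i^-a_l^++\bar g_{il}\sigma_i^+a_l^-\big),\qquad
H_0=\sum_{l,l'}A_{ll'}a_l^+a_{l'}^-+\sum_i\frac{\omega_i}2\sigma_{z,i},
$$
where $A=A^*$. This includes the Jaynes--Cummings--Hubbard and Tavis--Cummings models. Degrees now refer to the total number of excitations. Let $\ket n$ be the state with $n$ photons in the first mode and no other excitations.

\medskip\noindent{\bf Theorem 5.} There is a number $\kappa_H$, depending only on $H$, for which Theorem~3 holds with $\kappa_H$ in place of $\kappa$ and $\ket n$ in place of $\ket{n,g}$. The errors may act on any of the qubits and modes.

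\noindent{\bf Proof.} Only Lemma~2 has to be replaced. Let $f(n)=\bra nE^*E'\ket n$, and let $b$ be the number of field operators in $E^*E'$. Pass to the interaction picture of $H_0$. There the field operators are combinations of the $a_l^\pm$ with bounded coefficients, and the $\sigma_i^\pm$ acquire phases. The propagators in $E^*E'$ have total duration at most $2T$. Expand them in Dyson series, which converge in each excitation sector.

The term of order $j$ is a combination of monomials with at most $p=j+b$ field operators. The total modulus of its coefficients is at most $C(cT)^j/j!$, where $c$ depends only on $H$. The expectation of such a monomial in $\ket n$ is a polynomial in $n$. For complex $n=z^2$ it is bounded by
$$
(|z|^2+p)^{p/2}\le2^{p/2}\big(|z|^p+p^{p/2}\big).
$$
Summing over $j$ extends $f$ to an entire function with $|f(z^2)|\le C(1+|z|)^be^{\kappa_HT|z|}$, where $\kappa_H=\sqrt2c$.

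By unitarity, $|f(n)|\le C(1+n)^{b/2}$ on $\mathbb N_0$. Subtract from $f(z^2)$ its Taylor terms of degree less than $b$, and divide by $z^b$. The result $G$ is entire, has exponential type at most $\kappa_HT$, and is bounded at the points $\pm\sqrt n$.

We now use the theorem of Duffin and Schaeffer~\cite{DS}. It states that an entire function of exponential type $\tau<\pi$, bounded on a uniformly separated sequence $(z_k)_{k\in\mathbb Z}$ with $\sup|z_k-k|<\infty$, is $O(e^{\tau|\operatorname{Im}z|})$. Every dilate of $\{\pm\sqrt n\}$ contains such a sequence. After rescaling we obtain $|G(z)|\le Ce^{\kappa_HT|\operatorname{Im}z|}$. Hence $f\in\mathcal F_{\kappa_HT}$. $\Box$

\section{Conclusion}

We have described all anticliques of the graphs invariant under the Jaynes--Cummings dynamics and phase rotations. For errors at a known time, this gives an infinite-dimensional code against qubit errors. It also gives the exact excitation number needed to protect a logical qubit against a qubit error and $d$ losses. For errors at unknown times, exact codes exist for every time window, also with several qubits and cavities. In the Jaynes--Cummings model their energy has the optimal order $T^2$, and the optimal constant is determined for recovery with vanishing error.

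Three questions remain open. The optimal constant for exact codes at unknown times is determined only within a factor $\pi^2/3$ when $K$ is a power of two. The bounds of Theorem~2(b) do not coincide when $K>2$ and $d>0$. Finally, our arguments use the conservation of excitations and do not cover the Rabi Hamiltonian.

\begin{thebibliography}{99}
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A {\bf 55}, 900 (1997).
\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. {\bf 84}, 2525 (2000).
\bibitem{Duan} R. Duan, S. Severini, and A. Winter, IEEE Trans. Inf. Theory {\bf 59}, 1164 (2013).
\bibitem{AMP20} G. G. Amosov, A. S. Mokeev, and A. N. Pechen, Non-commutative graphs and quantum error correction for a two-mode quantum oscillator, arXiv:1910.08935.
\bibitem{AMP21} G. G. Amosov, A. S. Mokeev, and A. N. Pechen, Non-commutative graphs based on finite-infinite system couplings: quantum error correction for a qubit coupled to a coherent field, arXiv:2104.11937.
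\bibitem{AMP24} G. G. Amosov, A. S. Mokeev, and A. N. Pechen, On the construction of a quantum channel corresponding to non-commutative graph for a qubit interacting with quantum oscillator, arXiv:2403.06733.
\bibitem{Michael} M. H. Michael \emph{et al.}, Phys. Rev. X {\bf 6}, 031006 (2016).
\bibitem{Grimsmo} A. L. Grimsmo, J. Combes, and B. Q. Baragiola, Phys. Rev. X {\bf 10}, 011058 (2020).
\bibitem{Ouyang} Y. Ouyang and E. T. Campbell, Trade-offs on number and phase shift resilience in bosonic quantum codes, arXiv:2008.12576.
\bibitem{Reinhold} P. Reinhold \emph{et al.}, Error-corrected gates on an encoded qubit, arXiv:1907.12327.
\bibitem{Xu} Q. Xu, P. Zeng, D. Xu, and L. Jiang, Fault-tolerant operation of bosonic qubits with discrete-variable ancillae, arXiv:2310.20578.
\bibitem{Yu} J.-W. Yu \emph{et al.}, Joint continuous-discrete variable code for correcting oscillator and qubit errors, arXiv:2612.36114.
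\bibitem{Jain} S. P. Jain, E. R. Hudson, W. C. Campbell, and V. V. Albert, \AE{} codes, arXiv:2311.12324.
\bibitem{Aydin} A. Aydin, V. V. Albert, and A. Barg, Quantum error correction beyond $SU(2)$: spin, bosonic, and permutation-invariant codes from convex geometry, arXiv:2509.20545.
\bibitem{Tverberg} H. Tverberg, J. London Math. Soc. {\bf 41}, 123 (1966).
\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom. {\bf 17}, 15 (1982).
\bibitem{SL} P. Shor and R. Laflamme, Phys. Rev. Lett. {\bf 78}, 1600 (1997).
\bibitem{Burchards} A. G. Burchards, Continuous-variable quantum MacWilliams identities, arXiv:2502.09514.
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{Raynal} P. Raynal, A. Kalev, J. Suzuki, and B.-G. Englert, Phys. Rev. A {\bf 81}, 052327 (2010).
\bibitem{Eberly} J. H. Eberly, N. B. Narozhny, and J. J. Sanchez-Mondragon, Phys. Rev. Lett. {\bf 44}, 1323 (1980).
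\bibitem{DS} R. J. Duffin and A. C. Schaeffer, Amer. J. Math. {\bf 67}, 141 (1945).
\end{thebibliography}

\end{document}
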